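\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\OM}{\textsc{OneMax}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Unbiased Black-Box Search under Sum Observations: \\
Tight Bounds for OneMax at Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \OM{} problem, in which a hidden string of $n$ bits must be found by queries that return the number of correct bits. In the $k$-ary unbiased model of Lehre and Witt, each query must be produced from at most $k$ earlier queries by a rule that respects the symmetries of the hypercube. The optimal expected number of queries is known to be $\Theta(n\log n)$ for $k=1$. For every fixed $k\ge2$, the known bounds were $\Omega(n/\log n)$ and $O(n)$. We close this gap for all $k$: the answer is $\Theta(n)$ for $k=2$, and $\Theta(n/\log n)$ for every $k\ge3$. The upper bound comes from a dyadic policy, which builds one non-adaptive family of counting questions and shares it among many blocks of positions. The lower bound holds for every objective function with a unique optimum, even if the searcher knows that optimum. More precisely, we show that $T$ steps of unbiased mutation and two-parent crossover yield at most $n/2+O(\sqrt{nT})$ correct bits, and that a greedy policy attains this order.
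\end{abstract}

\section{Introduction}

A string $z\in\{-1,1\}^n$ is hidden from a searcher. The searcher submits strings $x_1,x_2,\dots$, learns for each one the number of positions in which it agrees with $z$, and wins on submitting $z$. This is \OM{}, the standard test problem in the theory of evolutionary algorithms. When arbitrary strings may be submitted, it is equivalent to coin weighing with a spring scale, and takes $\Theta(n/\log n)$ queries.

We study the version introduced by Lehre and Witt \cite{LW}, in which the searcher has to breed its queries. Each new string is drawn from a distribution that depends on at most $k$ earlier strings, called its parents, and that favors no position and no bit value. The number $k$ is the \emph{arity}. Arity one describes mutation, arity two adds crossover, and larger arities describe recombination of several parents. Determining the optimal number of queries as a function of $k$ is a long-standing problem of black-box complexity \cite{DJKLWW,DW,survey}. In particular, it has been open whether crossover allows a sublinear number of queries.

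We determine the optimal number of queries, up to a constant factor, for every arity. There are three contributions.

First, we show that every policy of arity two needs $\Omega(n)$ queries. Counting the information in the answers cannot give this bound, since $O(n/\log n)$ random strings and their answers already determine $z$. The obstacle lies in producing $z$, and our proof applies even to a searcher who knows $z$. It therefore covers every objective function with a unique optimum.

Second, we give a policy of arity three, which we call the dyadic policy, that uses $O(n/\log n)$ queries. This is optimal even among policies with no restriction on their queries. Earlier policies with this performance have arity of order $\log n$ or more.

Third, we determine how far a policy of arity two can get with a smaller budget. For $3\le T\le n/2$, the best achievable expected number of correct positions after $T$ queries is $n/2+\Theta(\sqrt{nT})$.

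\subsection{Literature Review}

Earlier work falls into two groups, according to whether the queries are free or must be bred from earlier queries.

For free queries, Erd\H{o}s and R\'enyi \cite{ER} showed that $\Theta(n/\log n)$ counts are necessary and sufficient to identify a subset of an $n$-element set. Grebinski and Kucherov \cite{GK} treated integer vectors of bounded total weight, and Droste, Jansen and Wegener \cite{DJW} made such query problems the basis of black-box complexity. Han, Rajan, Frazier and Jedynak \cite{HRFJ} studied a Bayesian problem of locating several objects from counts. Their dyadic policy, which extends the single-object policy of \cite{JFS}, gives each location a binary address and asks one question per digit. They show that this policy, although fixed in advance, gains at least half as much information per answer as any adaptive policy, and they stress that its questions can be asked in parallel.

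Our upper bound starts from this idea. In our model the main expense is the construction of a question. Non-adaptive questions defined through dyadic addresses can be constructed once and then used on all parts of the string, which makes this expense negligible.

For bred queries, Lehre and Witt \cite{LW} proved that arity one requires $\Omega(n\log n)$ queries on every function with a unique optimum, and this is tight for \OM{}. Doerr, Johannsen, K\"otzing, Lehre, Wagner and Winzen \cite{DJKLWW} gave a policy of arity two with about $2n$ queries, and policies of arity $k$ with $O(n/\log k)$ queries. Doerr and Winzen \cite{DW} improved the latter bound to $O(n/k)$ for $k\le\log n$ by solving one block of positions at a time, with a block length exponential in $k$. Bulanova and Buzdalov \cite{BB} improved the constants. See \cite{survey} for a survey. To our knowledge, no lower bound beyond $\Omega(n/\log n)$ was known for any $k\ge2$, and no upper bound of $o(n)$ was known for any fixed $k$.

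We borrow several other tools. Like \cite{DW}, we apply a coin-weighing design to blocks, but our block length does not depend on the arity. We assemble sets from a table of small pieces, as in Lupanov's circuit synthesis \cite{Lupanov} and the ``Four Russians'' method \cite{ADKF}. In the lower bound, we write an individual as a weighted sum of the sampling deviations of its ancestors. This decomposition, and the role of the squared weights, are familiar from the theory of genetic contributions in animal breeding \cite{WT,WBV}. Our main new step is a bound on these weights that holds for every adaptively chosen pedigree. Its proof uses random rounding, in the spirit of Maurey's empirical method \cite{Pisier}.

\subsection{Applications}

The lower bound applies to every genetic algorithm that starts from uniformly random strings and creates offspring by unbiased mutation and unbiased two-parent crossover, such as standard bit mutation and uniform crossover. Such an algorithm must create $\Omega(n)$ individuals to reach a unique optimum, whatever its population size, selection rule, diversity mechanism or parameter control. For instance, the self-adjusting $(1+(\lambda,\lambda))$ genetic algorithm solves \OM{} with $O(n)$ queries in expectation \cite{DD}. Our result shows that this is optimal, up to a constant factor, among all unbiased algorithms of arity two.

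The two bounds together also answer the question of how many parents are useful on \OM{}. The second parent saves a factor of order $\log n$, the third saves another such factor, and all further parents together save at most a constant factor.

\section{Problem Formulation and Summary of Main Results}
\label{sec:formulation}

Let $\Omega=\{-1,1\}^n$ and $[n]=\{1,\dots,n\}$. We write $\log$ for the logarithm to base 2 and $\|\cdot\|$ for the Euclidean norm. Given the hidden string $z\in\Omega$, the answer to a query $x\in\Omega$ is
\begin{equation}
\label{eq:answer}
f_z(x)=|\{i\in[n]:x_i=z_i\}|=\frac{n+\ip{x}{z}}{2}.
\end{equation}

Let $\Gamma$ be the group of maps of $\Omega$ generated by permutations of the positions and sign changes of single positions. An \emph{operator} of arity $k$ assigns a probability distribution $D(\cdot\,|\,y^1,\dots,y^k)$ on $\Omega$ to each list of $k$ parents. It is \emph{unbiased} if
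\begin{equation}
\label{eq:unbiased}
D(\gamma x\,|\,\gamma y^1,\dots,\gamma y^k)=D(x\,|\,y^1,\dots,y^k)
\quad\text{for all $\gamma\in\Gamma$ and $x,y^1,\dots,y^k\in\Omega$.}
\end{equation}
The only unbiased operator of arity zero is the uniform distribution.

A \emph{policy} of arity $k$ acts as follows at each time $t=1,2,\dots$. Using a random seed and the answers $f_z(x_1),\dots,f_z(x_{t-1})$, it chooses a list of at most $k$ indices from $\{1,\dots,t-1\}$ and an unbiased operator of the corresponding arity. The query $x_t$ is drawn from this operator, with the indexed queries as parents. The policy sees the answers but not the strings. Its memory and computation are not restricted. We call policies of arity two and three \emph{binary} and \emph{ternary}.

Writing $\Pi_k$ for the set of policies of arity $k$, the quantity of interest is the \emph{$k$-ary unbiased black-box complexity of \OM{}},
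\begin{equation}
N_k(n)=\inf_{\pi\in\Pi_k}\ \max_{z\in\Omega}\ E^\pi\big[\min\{t:x_t=z\}\big].
\end{equation}

For the lower bound we allow more. An \emph{informed} policy must still use unbiased operators, but it may choose the parents and the operator by any rule that depends on its seed, on the strings $x_1,\dots,x_{t-1}$, and on $z$. An ordinary policy run on any fixed objective function is an informed policy.

Our main result is that there is an absolute constant $C$ such that, for all $k\ge3$ and all large $n$,
\begin{equation}
\label{eq:main}
(1-o(1))\frac{n}{\log n}\le N_k(n)\le N_3(n)\le \frac{Cn}{\log n},
\qquad
(1-o(1))\frac{n}{400}\le N_2(n)\le 2n+2.
\end{equation}

The first inequality in \eqref{eq:main} is the classical counting bound \cite{ER,DJW}: once all randomness is fixed, at most $(n+1)^T$ strings can occur among the first $T$ queries, so a uniformly random $z$ is found by time $T$ with probability at most $(n+1)^T2^{-n}$. The second holds because $\Pi_3\subset\Pi_k$. The third and fourth inequalities are new, and are proved in Sections~\ref{sec:dyadic} and~\ref{sec:bound} respectively. The last is due to \cite{DJKLWW}, and we recall its proof in Section~\ref{sec:greedy}. Combined with the result of \cite{LW} for $k=1$, they give the following picture.

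\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Arity & Earlier lower bound & Earlier upper bound & Order of $N_k(n)$\\
\hline
$k=1$ & $\Omega(n\log n)$ & $O(n\log n)$ & $n\log n$ \quad \cite{LW}\\
$k=2$ & $\Omega(n/\log n)$ & $O(n)$ & $n$ \quad (Corollary~\ref{coro:binary})\\
$3\le k\le\log n$ & $\Omega(n/\log n)$ & $O(n/k)$ & $n/\log n$ \quad (Theorem~\ref{thm:dyadic})\\
\hline
\end{tabular}
\end{center}

For a fixed budget $3\le T\le n/2$, we also prove
\begin{equation}
\label{eq:budget}
\frac{\sqrt{n(T-2)}}{132}\le
\sup_{\pi\in\Pi_2}E^\pi\Big[\max_{t\le T}f_z(x_t)\Big]-\frac n2
\le 10\sqrt{n(T+2)}.
\end{equation}
We have not optimized any of the constants.

Section~\ref{sec:char} describes the strings that a binary policy produces, and Section~\ref{sec:bound} uses this description to bound their progress. Section~\ref{sec:dyadic} treats the dyadic policy and Section~\ref{sec:greedy} the greedy policy. Section~\ref{sec:conclusion} concludes. The appendix states the classical inequalities that we use and proves two auxiliary lemmas.

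\section{Explicit Characterization of Binary Variation}
\label{sec:char}

Throughout this section and the next, we fix an informed binary policy. In Section~\ref{sec:onestep} we split each query into a linear function of its parents and a random deviation. In Section~\ref{sec:pedigree} we iterate this splitting through the pedigree.

\subsection{The Distribution of the Next Query}
\label{sec:onestep}

An operator with one parent can be regarded as an operator with two equal parents. Consider then an unbiased operator with parents $y,y'$, and let
\[
I_+=\{i:y_i=y'_i\},\qquad I_-=\{i:y_i\ne y'_i\}.
\]
Describe the offspring by the set of positions in which it differs from $y$. Every permutation of $[n]$ that preserves $I_+$ and $I_-$ acts on these sets, and the resulting map of $\Omega$ belongs to $\Gamma$ and fixes both parents. By \eqref{eq:unbiased}, the probability of an offspring therefore depends only on the numbers $h_+$ and $h_-$ of positions of $I_+$ and $I_-$ in which it differs from $y$. This gives the standard two-step description of the operator. First draw the pair $(h_+,h_-)$. Then flip, in $y$, independent uniformly random subsets $H_+\subset I_+$ and $H_-\subset I_-$ of these sizes.

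Let $\mathcal G_t$ be the $\sigma$-field generated by the seed, by everything drawn before time $t$, and by the pair $(h_+,h_-)$ drawn at time $t$, if there is one. Then $\mathcal G_t\subset\mathcal G_{t+1}$ and $x_t$ is $\mathcal G_{t+1}$-measurable. Define
\begin{equation}
\mu_t=E[x_t\,|\,\mathcal G_t],\qquad \xi_t=x_t-\mu_t,\qquad v_t=\|\xi_t\|^2.
\end{equation}
We call $\xi_t$ the \emph{deviation} at time $t$. Clearly $\|\xi_t\|_\infty\le2$. Finally, let $\mathcal H_0=\{0\}$ and
\[
\mathcal H_t=\Big\{\sum_{\tau=1}^t w_\tau x_\tau:\ \sum_{\tau=1}^t|w_\tau|\le1\Big\}\subset[-1,1]^n.
\]

\begin{lem}
\label{lem:onestep}
For every $t\ge1$:
\begin{enumerate}
\item[(a)] $\mu_t\in\mathcal H_{t-1}$;
\item[(b)] $v_t$ is $\mathcal G_t$-measurable;
\item[(c)] for every $\mathcal G_t$-measurable vector $u\in\mathbb R^n$,
\begin{equation}
\label{eq:mgf}
E\big[\exp\ip{u}{\xi_t}\,\big|\,\mathcal G_t\big]\le\exp\big(\|u\|_\infty^2\,v_t\big).
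\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $x_t$ has no parents, it is uniform. Then $\mu_t=0$ and $v_t=n$, and the left side of \eqref{eq:mgf} is $\prod_i\cosh u_i\le\exp(n\|u\|_\infty^2/2)$.

Otherwise, use the notation above. Put $\alpha_\pm=1-2h_\pm/|I_\pm|$, with $\alpha_\pm=0$ if $I_\pm$ is empty. The vector $\mu_t$ equals $\alpha_+y$ on $I_+$ and $\alpha_-y$ on $I_-$, so
\[
\mu_t=\frac{\alpha_++\alpha_-}{2}\,y+\frac{\alpha_+-\alpha_-}{2}\,y'.
\]
The absolute values of the two coefficients add up to $\max(|\alpha_+|,|\alpha_-|)\le1$. This proves (a).

Now let $I$ be one of the two classes, of size $m\ge1$, and let $H\subset I$ be its flipped set, of size $h$. For $i\in I$ we have $\xi_{t,i}=-2y_i(\ind_H(i)-h/m)$. Hence, whichever set $H$ is drawn,
\begin{equation}
\label{eq:class}
\sum_{i\in I}\xi_{t,i}^2=\frac{4h(m-h)}{m}\ge2\min(h,m-h).
\end{equation}
Adding the equality in \eqref{eq:class} over the classes proves (b).

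The sum $\sum_{i\in I}u_i\xi_{t,i}$ is the centered sum of $h$ numbers drawn without replacement from the list $(-2y_iu_i)_{i\in I}$. These numbers lie in an interval of length $4\|u\|_\infty$. By Hoeffding's inequalities (F1) and (F2) in the appendix,
\[
E\Big[\exp\sum_{i\in I}u_i\xi_{t,i}\,\Big|\,\mathcal G_t\Big]\le\exp\big(2h\|u\|_\infty^2\big).
\]
The same sum is also the centered sum of the numbers $2y_iu_i$ over $I\setminus H$, so the bound holds with $m-h$ in place of $h$. By \eqref{eq:class}, the smaller of the two bounds is at most $\exp(\|u\|_\infty^2\sum_{i\in I}\xi_{t,i}^2)$. The two classes are conditionally independent, and multiplying their bounds proves (c).
\end{proof}

\paragraph{Example:} Part (a) fails at arity three. The coordinatewise product of three parents is an unbiased operator. From $(1,1,1,1)$, $(1,1,-1,-1)$ and $(1,-1,1,-1)$ it produces $(1,-1,-1,1)$ with certainty, and this string is orthogonal to all three parents.

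\subsection{The Contributions of the Ancestors}
\label{sec:pedigree}

Fix a horizon $T\ge1$ and a realization of the process up to time $T$. We call a vector $a\in[-1,1]^T$ \emph{admissible} for this realization if all the partial sums
\begin{equation}
\label{eq:partial}
S_t=\sum_{\tau=1}^t a_\tau\xi_\tau,\qquad 0\le t\le T,
\end{equation}
lie in $[-1,1]^n$.

\begin{lem}
\label{lem:pedigree}
Every point of $\mathcal H_T$, and in particular each of $x_1,\dots,x_T$, equals $\sum_{t=1}^Ta_t\xi_t$ for some admissible $a$.
\end{lem}

\begin{proof}
Call the given point $S_T$ and work backward in time. Given $S_t\in\mathcal H_t$, write $S_t=\sum_{\tau\le t}w_\tau x_\tau$ with $\sum_\tau|w_\tau|\le1$. Set $a_t=w_t$ and
\[
S_{t-1}=S_t-a_t\xi_t=\sum_{\tau<t}w_\tau x_\tau+w_t\mu_t.
\]
By Lemma~\ref{lem:onestep}(a), $S_{t-1}\in\mathcal H_{t-1}$. The recursion ends with $S_0=0$, so \eqref{eq:partial} holds, and $S_t\in\mathcal H_t\subset[-1,1]^n$ for every $t$.
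\end{proof}

The coefficient $a_t$ measures the contribution of $x_t$ to the chosen descendant. It depends on decisions made after time $t$, so the sums \eqref{eq:partial} need not form a martingale.

\section{An Upper Bound on the Progress of Binary Policies}
\label{sec:bound}

This section proves the fourth inequality in \eqref{eq:main} and the upper bound in \eqref{eq:budget}. Both follow from the next theorem.

\begin{thm}
\label{thm:binary}
Under any informed binary policy, for every $z\in\Omega$, every integer $T\ge1$ and every $\ell\ge0$,
\begin{equation}
\label{eq:binary}
P\Big(\max_{t\le T}f_z(x_t)>\frac n2+10\sqrt{n(T+\ell)}\Big)\le2e^{-\ell}.
\end{equation}
\end{thm}

The main step, in Section~\ref{sec:energy}, is to bound the \emph{energy} $\sum_ta_t^2v_t$ of all admissible vectors at once. The theorem is deduced in Section~\ref{sec:progress}.

\subsection{The energy of admissible vectors}
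\label{sec:energy}

If $a$ were fixed in advance, its expected energy would equal $E\|S_T\|^2$, and points of $[-1,1]^n$ have squared norm at most $n$. We show that choosing $a$ with hindsight raises the energy to at most $O(n+T)$. We do so by rounding $a$ to a grid and taking a weighted union bound over the grid. Rounding can push the partial sums out of the cube, so we reset a coordinate whenever it grows too large, and we count the resets.

Let $K_t=\lfloor\sqrt{v_t}\rfloor+1$. This integer is $\mathcal G_t$-measurable and satisfies
\begin{equation}
\label{eq:K}
v_t\le K_t^2\le2v_t+2.
\end{equation}
For $j\in\mathbb Z^T$, put $c_t=j_t/K_t$ and define vectors $M_0,\dots,M_T\in\mathbb R^n$ as follows. Let $M_0=0$. To obtain $M_t$, form $M_{t-1}+c_t\xi_t$ and replace by zero every coordinate whose absolute value is at least $3$. Each such replacement is a \emph{reset}. Let $R(j)$ be the total number of resets, and let
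\begin{equation}
Q(j)=\sum_{t=1}^Tc_t^2v_t,\qquad W(j)=-\sum_{t=1}^Tc_t\ip{M_{t-1}}{\xi_t}.
\end{equation}
For each fixed $j$, both $c_t$ and $M_{t-1}$ are $\mathcal G_t$-measurable, and $\|M_{t-1}\|_\infty<3$.

The first lemma holds for every realization of the process.

\begin{lem}
\label{lem:rounding}
For every admissible $a$ there is a $j\in\mathbb Z^T$ such that $R(j)\le T/4$, and such that $|c_t|\le1$ and $|c_t-a_t|\le1/K_t$ for all $t$.
\end{lem}

\begin{proof}
The realization and the vector $a$ are fixed in this proof, and all expectations refer to the following random choice of $j$. Independently for each $t$, round $a_tK_t$ up or down to an integer $j_t$ with mean $a_tK_t$. Then $|c_t|\le1$ and $|c_t-a_t|\le1/K_t$ always hold, and
\[
E[c_t]=a_t,\qquad \mathrm{Var}(c_t)\le\frac1{4K_t^2}.
\]

Fix a position $i$. We follow the rounding error accumulated in this position since its last reset. Let $\varepsilon_0=0$ and
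\[
\varepsilon'_t=\varepsilon_{t-1}+(c_t-a_t)\xi_{t,i},\qquad
\varepsilon_t=\begin{cases}0,&\text{if $i$ is reset at time $t$,}\\ \varepsilon'_t,&\text{otherwise.}\end{cases}
\]
Suppose $i$ is reset at time $t$. Let $\tau<t$ be the time of its previous reset, with $\tau=0$ if there is none. The value replaced by zero is $S_{t,i}-S_{\tau,i}+\varepsilon'_t$, and its absolute value is at least $3$. Admissibility gives $|S_{t,i}-S_{\tau,i}|\le2$, so $|\varepsilon'_t|\ge1$. Consequently, at every time $t$,
\[
\varepsilon_t^2+\ind\{\text{$i$ is reset at time $t$}\}\le(\varepsilon'_t)^2.
\]
Since $\varepsilon_{t-1}$ is a function of $j_1,\dots,j_{t-1}$, we have $E[(\varepsilon'_t)^2]=E[\varepsilon_{t-1}^2]+\mathrm{Var}(c_t)\xi_{t,i}^2$. Taking expectations, telescoping in $t$, and adding over $i$, we obtain
\[
E[R(j)]\le\sum_{t=1}^T\mathrm{Var}(c_t)\,v_t\le\frac T4,
\]
where the last step uses \eqref{eq:K}. Some outcome of the rounding therefore has $R(j)\le T/4$.
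\end{proof}

\begin{lem}
\label{lem:energy}
For every $\ell\ge0$, with probability at least $1-e^{-\ell}$, all admissible vectors $a$ satisfy
\begin{equation}
\label{eq:energy}
\sum_{t=1}^Ta_t^2v_t\le36n+2500(T+\ell).
\end{equation}
\end{lem}

\begin{proof}
We first define the event on which \eqref{eq:energy} will hold. Fix $j\in\mathbb Z^T$. The vector $u=-c_tM_{t-1}/72$ is $\mathcal G_t$-measurable and has $\|u\|_\infty^2\le c_t^2/576$. Applying parts (b) and (c) of Lemma~\ref{lem:onestep} for $t=T,T-1,\dots,1$ gives
\[
E\exp\Big(\frac{W(j)}{72}-\frac{Q(j)}{576}\Big)\le1.
\]
Comparison with an integral shows that $\sum_{m\in\mathbb Z}e^{-m^2/1152}\le1+\sqrt{1152\pi}<e^{4.2}$. Hence
\[
E\sum_{j\in\mathbb Z^T}\exp\Big(\frac{W(j)}{72}-\frac{Q(j)}{576}-\frac{\|j\|^2}{1152}\Big)\le e^{4.2T}.
\]
By Markov's inequality, with probability at least $1-e^{-\ell}$ this sum, and thus each of its terms, is at most $e^{4.2T+\ell}$. On this event,
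\begin{equation}
\label{eq:uniform}
W(j)\le\frac{Q(j)}8+\frac{\|j\|^2}{16}+302.4\,T+72\ell\qquad\text{for all $j\in\mathbb Z^T$.}
\end{equation}

Now fix a realization satisfying \eqref{eq:uniform} and an admissible $a$. Take $j$ from Lemma~\ref{lem:rounding}, and write $Q,R,W$ for $Q(j),R(j),W(j)$. Since $|c_t|\le1$, \eqref{eq:K} gives $\|j\|^2=\sum_tc_t^2K_t^2\le2Q+2T$. Thus \eqref{eq:uniform} yields
\begin{equation}
\label{eq:W}
W\le\frac Q4+303T+72\ell.
\end{equation}

A coordinate that is reset has absolute value at most $3+2|c_t|\le5$ just before the reset. If $R_t$ resets occur at time $t$, it follows that
\[
\|M_{t-1}\|^2+2c_t\ip{M_{t-1}}{\xi_t}+c_t^2v_t=\|M_{t-1}+c_t\xi_t\|^2\le\|M_t\|^2+25R_t.
\]
We add these inequalities over $t$, and then use $\|M_T\|^2\le9n$, $R\le T/4$ and \eqref{eq:W}:
\[
Q\le\|M_T\|^2+25R+2W\le9n+\frac Q2+613T+144\ell.
\]
Therefore $Q\le18n+1226T+288\ell$. Finally, $(a_t-c_t)^2v_t\le v_t/K_t^2\le1$, so
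\[
\sum_{t=1}^Ta_t^2v_t\le2Q+2T\le36n+2454T+576\ell,
\]
which implies \eqref{eq:energy}.
\end{proof}

\subsection{The progress toward a fixed string}
\label{sec:progress}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
If $T+\ell\ge n/400$, the threshold in \eqref{eq:binary} is at least $n$ and the probability is zero. Assume $T+\ell<n/400$.

Let $Y_t=\ip{z}{\xi_t}/\sqrt{v_t}$, with $Y_t=0$ if $v_t=0$. Let $\zeta$ be a standard normal variable independent of the process. When $v_t>0$, we apply \eqref{eq:mgf} with $u=\zeta z/(2\sqrt{v_t})$ for each fixed value of $\zeta$, and get
\[
E\big[e^{Y_t^2/8}\,\big|\,\mathcal G_t\big]=E\big[e^{\zeta Y_t/2}\,\big|\,\mathcal G_t\big]\le E\big[e^{\zeta^2/4}\big]=\sqrt2.
\]
The same bound is trivial when $v_t=0$. Thus $E\exp(\sum_tY_t^2/8)\le2^{T/2}\le e^T$, and with probability at least $1-e^{-\ell}$,
\begin{equation}
\label{eq:Y}
\sum_{t=1}^TY_t^2\le8(T+\ell).
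\end{equation}

With probability at least $1-2e^{-\ell}$, both \eqref{eq:Y} and the conclusion of Lemma~\ref{lem:energy} hold. Suppose they do, and let $x$ be any of $x_1,\dots,x_T$. By Lemma~\ref{lem:pedigree}, $\ip{x}{z}=\sum_ta_t\sqrt{v_t}\,Y_t$ for some admissible $a$. The Cauchy--Schwarz inequality gives
\[
\ip{x}{z}^2\le\Big(36n+\frac{2500\,n}{400}\Big)\cdot8(T+\ell)=338\,n(T+\ell).
\]
Hence $\ip xz\le20\sqrt{n(T+\ell)}$, and \eqref{eq:binary} follows from \eqref{eq:answer}.
\end{proof}

\begin{coro}
\label{coro:binary}
We have $N_2(n)\ge(1-o(1))\,n/400$. Moreover, let $f:\Omega\to\mathbb R$ be any function, and let $Z$ be its set of maximizers. A binary policy run on $f$ queries a point of $Z$ within its first $n/500$ queries with probability at most $2|Z|e^{-n/2500}$.
\end{coro}

\begin{proof}
When $T+\ell<n/400$, the threshold in \eqref{eq:binary} is smaller than $n$, so a given string $z$ is queried by time $T$ with probability at most $2e^{-\ell}$. For the first claim, take $\ell=\sqrt n$ and $T=\lfloor n/400-2\sqrt n\rfloor$. The second claim is trivial for $n<500$. Otherwise take $\ell=n/2500$ and $T=\lfloor n/500\rfloor$, and add the probabilities over $z\in Z$.
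\end{proof}

Theorem~\ref{thm:binary} also gives the upper bound in \eqref{eq:budget}. Let $\Delta$ be the positive part of $\max_{t\le T}f_z(x_t)-n/2$. Then $P(\Delta^2/(100n)>T+\ell)\le2e^{-\ell}$ for all $\ell\ge0$. Integrating over $\ell$ gives $E[\Delta^2]\le100n(T+2)$, and so $E[\Delta]\le10\sqrt{n(T+2)}$.

\section{The Dyadic Policy for Three Parents}
\label{sec:dyadic}

We turn to the third inequality in \eqref{eq:main}. Section~\ref{sec:sets} shows that a ternary policy can compute with sets of positions and obtain counts for them. Section~\ref{sec:description} describes the policy, and Section~\ref{sec:cost} bounds its number of queries. We assume throughout that $n$ is large.

\subsection{Sets and sum observations}
\label{sec:sets}

The first query is a uniformly random string, which we denote by $x^\emptyset$. For $A\subset[n]$, let $x^A$ be this string with the positions in $A$ flipped. Let $\theta\subset[n]$ be the set of positions in which $x^\emptyset$ differs from $z$. Then $z=x^\theta$, and
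\begin{equation}
\label{eq:sum}
f_z(x^A)-f_z(x^\emptyset)=2|A\cap\theta|-|A|.
\end{equation}
We say that $A$ is \emph{built} once $x^A$ has been queried, so the goal is to build $\theta$. The policy refers to a built set by the index of its query and never sees its elements. The second query flips all positions of $x^\emptyset$ and builds $[n]$.

\begin{lem}
\label{lem:operations}
Let $A$ and $B$ be built, and let $\varphi$ be any function from $\{0,\dots,n\}$ to the nonnegative integers. A ternary policy can build any one of the following sets with one query:
\begin{enumerate}
\item[(a)] $A\cap B$, $A\cup B$ or $A\setminus B$;
\item[(b)] a uniformly random subset of $[n]$;
\item[(c)] a uniformly random subset of $B$ of size $\min(|B|,\varphi(|A|))$.
\end{enumerate}
\end{lem}

\begin{proof}
For arbitrary parents $y^0,y^1,y^2$, define $A=\{i:y^1_i\ne y^0_i\}$ and $B=\{i:y^2_i\ne y^0_i\}$, and let the operator flip the stated set in $y^0$. A sign change applied to all parents leaves $A$ and $B$ unchanged. A permutation of the positions moves $A$, $B$ and the distribution of the stated set in the same way. So \eqref{eq:unbiased} holds. Now apply this operator to $x^\emptyset,x^A,x^B$.
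\end{proof}

Taking $\varphi$ constant in (c) gives a random subset of a prescribed size. After intersections, however, the size of a built set is unknown, and \eqref{eq:sum} alone does not give $|A\cap\theta|$. The next lemma supplies the missing count.

\begin{lem}
\label{lem:count}
After $O(\sqrt n)$ preparatory queries, a ternary policy can learn both $|A|$ and $|A\cap\theta|$, for any built set $A$, with two further queries.
\end{lem}

\begin{proof}
Let $q=\lfloor\sqrt n\rfloor+1$. Build $2q$ disjoint singletons by repeatedly drawing one position from the remaining set and removing it. By \eqref{eq:sum}, the answer for a singleton tells whether it lies in $\theta$. At least $q$ of the singletons receive the same answer. Build the union $G$ of $q$ of these. This preparation takes at most $5q$ queries. The set $G$ is contained in $\theta$ or disjoint from it, so $|f_z(x^H)-f_z(x^\emptyset)|=|H|$ for every $H\subset G$.

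Since $|A|\le n<q^2$, the number $|A|$ has two digits in base $q$. For each digit, Lemma~\ref{lem:operations}(c) builds a subset of $G$ whose size is that digit, and the answer reveals the digit. Once $|A|$ is known, \eqref{eq:sum} gives $|A\cap\theta|$.
\end{proof}

\subsection{Description of the dyadic policy}
\label{sec:description}

Set
\begin{equation}
d=\Big\lfloor\frac{\log n}4\Big\rfloor,\qquad L=2^d\le n^{1/4},\qquad g=\Big\lceil\frac Ld\Big\rceil,\qquad r=\Big\lceil\frac{16L}d\Big\rceil.
\end{equation}
Any sets $A_1,\dots,A_d\subset[n]$ give each position $i$ the \emph{address} $(\ind_{A_1}(i),\dots,\ind_{A_d}(i))\in\{0,1\}^d$. Following \cite{HRFJ}, we write $C_s$ for the cell of all positions with address $s$. For a set of addresses $J$, we put $C_J=\bigcup_{s\in J}C_s$. In \cite{HRFJ}, each dyadic question splits every existing cell exactly in half. Here we take the $A_m$ to be independent uniformly random sets, which cost one query each and give the positions independent uniform addresses.

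Two objects are fixed in advance. The first is a partition of $\{0,1\}^d$ into $g$ \emph{groups} of at most $d$ addresses each. The second is a list of sets $J_1,\dots,J_r\subset\{0,1\}^d$ such that every nonnegative integer vector $(w_s)_{s\in\{0,1\}^d}$ with $\sum_sw_s\le L/2$ is determined, among such vectors, by the $r$ sums $\sum_{s\in J_m}w_s$. Lemma~\ref{lem:design} in the appendix shows that such a list exists.

The policy first carries out the preparation of Lemma~\ref{lem:count}. It then maintains two built sets: a set $U$ of unresolved positions, whose size it knows, and the set $F=\theta\setminus U$. Initially $U=[n]$ and $F=\emptyset$. It repeats the following pass until $U$ is empty.

\begin{algorithm}[H]
\caption{One pass of the dyadic policy}
\label{algo:pass}
\begin{algorithmic}[1]
\STATE Build fresh uniformly random sets $A_1,\dots,A_d$, and all the cells $C_s$.
\STATE Build $C_J$ for every subset $J$ of every group. Call these sets the \emph{table}.
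\STATE Build the questions $C_{J_1},\dots,C_{J_r}$ as unions of sets from the table.
\STATE Split $U$ at random into $\lceil2|U|/L\rceil$ \emph{blocks} of size at most $L/2$, and set $U'=\emptyset$.
\FOR{each block $B$}
\STATE For $m=1,\dots,r$, build $B\cap C_{J_m}$ and learn $|B\cap C_{J_m}|$ and $|B\cap C_{J_m}\cap\theta|$.
\STATE From these counts, compute $|B\cap C_s|$ and $|B\cap C_s\cap\theta|$ for every address $s$.
\STATE Let $J^+=\{s:|B\cap C_s|=|B\cap C_s\cap\theta|=1\}$ and $J^*=\{s:|B\cap C_s|\ge2\}$.
\STATE Build $C_{J^+}$ and $C_{J^*}$ from the table. Add $B\cap C_{J^+}$ to $F$, and $B\cap C_{J^*}$ to $U'$.
\ENDFOR
\STATE Replace $U$ by $U'$.
\end{algorithmic}
\end{algorithm}

The questions in line 3 do not depend on any answers, so the same questions serve all blocks. Each takes up to $g$ queries to build, but only one query to restrict to a block.

\subsection{The cost of the dyadic policy}
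\label{sec:cost}

\begin{thm}
\label{thm:dyadic}
The dyadic policy is a ternary policy. For every $z\in\Omega$, it queries $z$ after $O(n/\log n)$ queries in expectation.
\end{thm}

\begin{proof}
We check that a pass is correct, count its queries, and then add over the passes.

For a block $B$, the vectors $(|B\cap C_s|)_s$ and $(|B\cap C_s\cap\theta|)_s$ have nonnegative integer entries with total at most $L/2$. Line 6 finds their sums over $J_1,\dots,J_r$ by Lemma~\ref{lem:count}, and these sums determine both vectors. So lines 7 and 8 can be carried out from the answers alone. At the end of the pass, $U'$ consists of the positions of $U$ that share their address with another position of the same block, and $|U'|$ is known from line 7. The positions added to $F$ are exactly those of $\theta\cap(U\setminus U')$. Thus the relation $F=\theta\setminus U$ is preserved. When $U$ becomes empty, $F=\theta$ has been built, which means that $z$ has been queried.

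Every query in a pass is one of the operations of Lemma~\ref{lem:operations}. Line 1 takes at most $d+2L$ queries, by splitting $[n]$ successively with $A_1,\dots,A_d$. In line 2, each group has at most $2^d=L$ subsets, and each nonempty subset needs one union with a smaller one, for a total of at most $gL$ queries. Once the table is built, any set $C_J$ is a union of $g$ table entries and takes at most $g$ queries. So line 3 takes at most $rg$ queries. Together, lines 1--3 take $O(L^2)=O(\sqrt n)$ queries.

Each block takes two queries in line 4, one to draw it from the rest of $U$ and one to remove it. It takes $3r$ queries in line 6, and at most $2g+4$ in line 9. This is $O(L/d)$ queries per block. A whole pass therefore takes
\begin{equation}
\label{eq:pass}
O(\sqrt n)+\Big\lceil\frac{2|U|}L\Big\rceil\cdot O\Big(\frac Ld\Big)=O\Big(\sqrt n+\frac{|U|}{\log n}\Big)
\end{equation}
queries.

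Condition on the history before a pass and on the blocks of that pass. The addresses are still independent and uniform, because the blocks are drawn without reference to them. A position shares its block with fewer than $L/2$ others, so it belongs to $U'$ with probability less than $1/2$. Let $U_p$ be the unresolved set after $p$ passes, with $U_p=\emptyset$ once the policy has stopped. Then $E|U_p|\le n2^{-p}$, and the expected number of passes is
\[
\sum_{p\ge0}P(U_p\ne\emptyset)\le\sum_{p\ge0}\min(1,n2^{-p})\le\log n+3.
\]
By \eqref{eq:pass}, the expected total number of queries, including the preparation, is
\[
O\Big(\sqrt n\,\log n+\sum_{p\ge0}\frac{n2^{-p}}{\log n}\Big)=O\Big(\frac n{\log n}\Big).\qedhere
\]
\end{proof}

\section{The Greedy Policy for Two Parents}
\label{sec:greedy}

It remains to show that the order $\sqrt{nT}$ in Theorem~\ref{thm:binary} is attained. We use the binary policy of \cite{DJKLWW}, modified to flip several positions at a time.

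\subsection{Description of the greedy policy}

The greedy policy with step size $b$ maintains two strings $y$ and $y'$. It starts by querying a uniformly random $y$ and its complement $y'=-y$, so that $f_z(y)+f_z(y')=n$. In each step it picks one of the two strings by a fair coin, and flips in it a uniformly random set of $b$ positions on which $y$ and $y'$ differ. It queries the result, which replaces the picked string if its answer is strictly larger. This is a binary policy.

For $b=1$ it is the policy of \cite{DJKLWW}. In that case every position on which $y$ and $y'$ agree is correct, and each step creates one more such position with probability $1/2$. So $z$ is queried after at most $2n+2$ queries in expectation, which is the last inequality in \eqref{eq:main}.

\subsection{The progress of the greedy policy}

\begin{thm}
\label{thm:greedy}
Let $1\le T\le n/2$. Under the greedy policy with $b=\lfloor n/(2T)\rfloor$,
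\[
E\Big[\max_{t\le T+2}f_z(x_t)\Big]\ge\frac n2+\frac{\sqrt{nT}}{132}.
\]
\end{thm}

\begin{proof}
Before each of the first $T$ steps, $y$ and $y'$ differ in at least $n-(T-1)b\ge n/2+b\ge2b$ positions. Let $H$ be the set flipped in this step, and let $X=\sum_{i\in H}y_iz_i$. Flipping $H$ in $y$ changes its answer by $-X$, and flipping $H$ in $y'$ changes its answer by $X$. Given the past, the expected increase of $f_z(y)+f_z(y')$ is therefore $E|X|/2$. By Lemma~\ref{lem:moment} in the appendix, and because $b\ge n/(4T)$,
\[
E|X|\ge\sqrt{\frac b{272}}\ge\frac1{33}\sqrt{\frac nT}.
\]
After $T$ steps, $E[f_z(y)+f_z(y')]\ge n+\sqrt{nT}/66$. Both strings have been queried, and the larger of their answers is at least half of the sum.
\end{proof}

Replacing $T$ by $T-2$ gives the lower bound in \eqref{eq:budget}.

\section{Conclusion}
\label{sec:conclusion}

We have determined the order of the unbiased black-box complexity of \OM{} at every arity above one. With two parents, the expected offspring is a linear combination of its parents, and this forces a linear number of steps to reach any prescribed string. With three parents, a policy can compute with sets of positions. Sharing one non-adaptive family of questions among many blocks then brings the cost within a constant factor of the counting bound.

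Several questions remain. The leading constant for two parents is known only to lie between $1/400$ and $2$. The dyadic policy stores polynomially many strings and uses the exact values of the answers, and we do not know whether a ternary policy can be sublinear with a bounded population, or when it may only compare answers. Finally, Theorem~\ref{thm:binary} ignores the objective function. Combining it with a bound on the information in the answers might give superlinear lower bounds for binary policies on harder problems.

\section*{Appendix}
\appendix

\section{Lemmas and Proofs}

We use three classical facts.
\begin{enumerate}
\item[(F1)] Let $X$ and $X'$ be the sums of $h$ numbers drawn uniformly from the same finite list, without and with replacement respectively. Then $E[\phi(X)]\le E[\phi(X')]$ for every continuous convex function $\phi$ \cite[Theorem~4]{Hoeffding}.
\item[(F2)] If $X$ takes values in an interval of length $\lambda$, then $E[e^{X-E[X]}]\le e^{\lambda^2/8}$ \cite{Hoeffding}.
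\item[(F3)] Given $m\ge1$ nonzero real numbers, the sum of a uniformly random subset of them takes any one value with probability at most $\binom m{\lfloor m/2\rfloor}2^{-m}$ \cite{Erdos}. This bound is at most $\min(1/2,m^{-1/2})$.
\end{enumerate}

The first lemma is known, up to the constant \cite{GK}. We include a proof for completeness.

\begin{lem}
\label{lem:design}
Let $d$ be sufficiently large, $L=2^d$ and $r=\lceil16L/d\rceil$. There are sets $J_1,\dots,J_r\subset\{0,1\}^d$ such that the map $w\mapsto(\sum_{s\in J_m}w_s)_{m\le r}$ is injective on the nonnegative integer vectors $w$ with $\sum_sw_s\le L/2$.
\end{lem}

\begin{proof}
Choose the sets independently and uniformly at random. If injectivity fails, some nonzero integer vector $u$ with $\sum_s|u_s|\le L$ has sum zero on every $J_m$.

At most $(3L^2)^{\sqrt L}$ integer vectors with $\sum_s|u_s|\le L$ have at most $\sqrt L$ nonzero entries. By (F3), each nonzero one has sum zero on all the sets with probability at most $2^{-r}$. The total number of integer vectors with $\sum_s|u_s|\le L$ is at most $2^L\binom{2L}L\le8^L$. By (F3), each one with more than $\sqrt L$ nonzero entries has sum zero on all the sets with probability at most $L^{-r/4}\le2^{-4L}$. The probability of failure is thus at most
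\[
(3L^2)^{\sqrt L}\,2^{-16L/d}+2^{-L},
\]
which is smaller than $1$ for large $d$.
\end{proof}

\begin{lem}
\label{lem:moment}
Let $X$ be the sum of $b\ge1$ numbers drawn without replacement from a list of $m\ge2b$ numbers, each equal to $1$ or $-1$. Then $E|X|\ge\sqrt{b/272}$.
\end{lem}

\begin{proof}
Let $\alpha$ be the mean of the list. The variance formula for sampling without replacement gives
\[
E[X^2]=b^2\alpha^2+b(1-\alpha^2)\frac{m-b}{m-1}\ge\max\Big(b^2\alpha^2,\frac b2\Big).
\]
A single centered draw has second moment at most $1$ and fourth moment at most $4$. By (F1), $E[(X-b\alpha)^4]\le4b+3b(b-1)\le4b^2$. Hence
\[
E[X^4]\le8(b\alpha)^4+32b^2\le136\,E[X^2]^2.
\]
By H\"older's inequality, $E|X|\ge E[X^2]^{3/2}/E[X^4]^{1/2}\ge\sqrt{E[X^2]/136}\ge\sqrt{b/272}$.
\end{proof}

\end{document}
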